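\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sg}[1]{\|#1\|_{\psi_2}}

\title{Coverage Characterizes Estimation from Randomly Collected Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which ways of collecting data support the guarantees of independent sampling? We answer this question in the model of Chen, Valiant and Valiant, where a sample set and a target set are drawn from a known but arbitrary joint distribution, and the data values are bounded but otherwise worst-case. There is one obvious obstruction: the sample may contain no member of a subpopulation that makes up a sizable share of the target. We prove that, up to logarithmic factors, it is the only one. Let $h$ be the largest sub-Gaussian norm of the share of the target lost in this way, and let $k$ bound the sample size. No estimator of the target mean has sub-Gaussian error below $h$, and a weighted mean with nonnegative weights has sub-Gaussian error $O(H\log(2+1/H))$, where $H=h\sqrt{\log k}$. Both logarithms are necessary. In particular, a process that merely \emph{touches} every subpopulation as reliably as $\kappa$ independent draws can be reweighted to obey Hoeffding's inequality for $\Omega(\kappa/\log k)$ draws. The same criterion governs agnostic learning of finite classes and applies to snowball sampling on every network. It also shows that adapting the collection to the observed values gains only logarithmic factors. For a population of size $n$ and failure probability $\delta$, weights with a nearly as good guarantee can be learned from samples of the process in time $n^{O(\log(1/\delta))}$.
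\end{abstract}

\section{Coverage of a Data Collection Process}\label{sec:intro}

Hoeffding's inequality, and the generalization bounds built on it, are statements about independent samples. Much real data is gathered in other ways: through referrals, in clusters, or by pooling a careful survey with a convenience sample. Chen, Valiant and Valiant~\cite{CVV} proposed to model the collection process exactly while assuming nothing about how the values arise. They asked which processes allow accurate estimation or learning, and whether the answer can be read off from an interpretable property of the process. We give such a property, and prove that it is necessary and sufficient, up to logarithms, for guarantees of Hoeffding type.

The population is $[n]=\{1,\dots,n\}$, with unknown fixed values $x\in[-1,1]^n$. A \emph{process} $P$ is a known, finitely supported distribution over pairs $(A,b)$. The \emph{sample} $A\subseteq[n]$ is nonempty and has at most $k$ elements, where $k,n\ge2$. The \emph{target} $b$ is a probability vector on $[n]$. In~\cite{CVV}, $b$ is uniform on a target set $B$. An \emph{estimator} is any function, possibly randomized, of $A$, $b$ and the sampled values $x_A$. Its goal is the target mean $\ip{b}{x}$.

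For a subpopulation $S\subseteq[n]$, write $b(S)=\sum_{j\in S}b_j$ and define the \emph{missed mass}
\[
Z_S=b(S)\cdot\one\{A\cap S=\emptyset\}.
\]
A sample that avoids $S$ cannot tell $x=\one_S$ from $x=-\one_S$, so missed mass forces error. Small missed mass looks like a far weaker property than accuracy. One sampled member of $S$ is enough to make $Z_S$ vanish, however badly $S$ is over- or under-represented. Three examples show what is being asked.

\begin{example}[Independent Samples]\label{ex:iid}
Let the target be the whole population, and let $A$ consist of $\kappa$ independent uniform draws. A subpopulation of share $p$ is missed with probability at most $e^{-\kappa p}$. The sample mean has error $O(\sqrt{\log(2/\delta)/\kappa})$ with probability $1-\delta$. The second statement is not normally deduced from the first.
\end{example}

\begin{example}[Added Convenience Samples]\label{ex:junk}
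Take $\kappa\le n/10$ independent draws, and add all of the first half or all of the second half of the population according to a fair coin. Adding elements cannot increase missed mass. However, if $x$ is $1$ on one half and $-1$ on the other, both the sample mean and inverse probability weighting have constant error. A better weighting is easy to see here. We will show that one exists for every process that covers the population this well, even when no independent sample is hidden inside it.
\end{example}

\begin{example}[Snowball Sampling]\label{ex:snow}
The population forms a network, and the target is the whole population. Each of $\ell$ independent uniform seeds starts an independent recruitment cascade, and $A$ is the set of everyone reached. If one cascade reaches $S$ with probability $r(S)$, then $S$ is missed with probability $(1-r(S))^\ell$. When each edge of an undirected network recruits independently with a fixed probability for $t$ waves, reversing the edges shows that $n\,r(S)$ is the $t$-round \emph{influence} of $S$ in the sense of~\cite{KKT}. Our results show that these numbers determine the best possible accuracy, up to logarithms.
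\end{example}

\subsection{Summary of Results}

We measure error in the sub-Gaussian norm $\sg{X}=\inf\{t>0:\E e^{X^2/t^2}\le2\}$. Up to constants, an error of norm $\sigma$ is one that is at most $\sigma\sqrt{\log(2/\delta)}$ with probability $1-\delta$, for every $\delta$. Its mean square is $O(\sigma^2)$. Logarithms are natural, and $c,C$ denote positive universal constants that may change from line to line.

\begin{definition}
A \emph{weighting} assigns to each pair $(A,b)$ a probability vector $a=a(A,b)$ supported on $A$. Its estimate is $\ip{a}{x}$. The \emph{optimal error} and the \emph{coverage defect} of $P$ are
\[
\sigma^*(P)=\inf_{f}\ \sup_{x\in[-1,1]^n}\sg{f(A,b,x_A)-\ip{b}{x}},
\qquad
h(P)=\max_{S\subseteq[n]}\sg{Z_S},
\]
where $f$ ranges over all estimators. The \emph{coverage profile} and its integral are
\[
z(L)=\sup\Big\{p\in[0,1]:\max_S P(Z_S\ge p)\ge e^{-L}\Big\},
\qquad
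I_k(P)=\int_0^1 z\Big(\frac{\log k}{s^2}\Big)\,ds .
\]
\end{definition}

Thus $z(L)$ is the largest share that can be missed with probability $e^{-L}$. Weightings are semilinear estimators in the terminology of~\cite{CVV}. Write $\Lambda(u)=u\log(2+1/u)$, with $\Lambda(0)=0$. This function is increasing. Our main result is the following.

\begin{theorem}\label{thm:main}
Every process $P$ has a weighting such that, for all $x\in[-1,1]^n$,
\[
\sg{\ip{a}{x}-\ip{b}{x}}\le C\,I_k(P).
\]
Moreover $I_k(P)\le C\Lambda(h(P)\sqrt{\log k})$, and
\[
h(P)\ \le\ \sigma^*(P)\ \le\ C\,\Lambda\big(h(P)\sqrt{\log k}\big).
\]
\end{theorem}

The theorem assumes no independence, symmetry, or bounds on inclusion probabilities, and the population size does not enter it. One set of weights serves all data and all confidence levels. Two special cases give simple sufficient conditions.

\begin{corollary}\label{cor:simple}
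\begin{enumerate}
\item[(i)] If $P(Z_S\ge p)\le2e^{-\kappa p}$ for all $S$ and $p$, then some weighting has sub-Gaussian error at most $C\sqrt{(\log k)/\kappa}$.
\item[(ii)] If $P(Z_S\ge\eps)\le k^{-1/\eps^2}$ for all $S$, then some weighting has sub-Gaussian error at most $C\eps$.
\end{enumerate}
\end{corollary}

Part (i) says that the first statement in Example~\ref{ex:iid} does imply the second, after reweighting and at the cost of dividing $\kappa$ by $\log k$. The same bounds hold for root-mean-squared error. Since the semidefinite program of~\cite{CVV} competes with all semilinear estimators, they also bound the error of the estimator it returns.

When the target $b$ is fixed, the coverage defect is explicit:
\begin{equation}\label{eq:fixed}
h(P)=\max_S\frac{b(S)}{\sqrt{\log\big(1+1/P(A\cap S=\emptyset)\big)}} .
\end{equation}
A fixed estimand with coefficients of both signs, such as a treatment effect, reduces to this case by flipping the signs of some $x_j$ and rescaling. For the snowball process of Example~\ref{ex:snow}, on any network, Equation~\ref{eq:fixed} and Theorem~\ref{thm:main} give
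\[
\frac{c}{\sqrt{\kappa}}\le\sigma^*(P)\le C\Lambda\Big(\sqrt{\frac{\log k}{\kappa}}\Big),
\qquad\text{where}\quad
\kappa=\min_{S\ne\emptyset}\frac{1+\ell\log\frac1{1-r(S)}}{(|S|/n)^2}.
\]
The effective sample size is therefore set by the least influential subpopulation of each size.

The logarithmic losses above cannot be improved, even if we allow arbitrary estimators and ask only for small expected error.

\begin{theorem}\label{thm:sharp}
For all sufficiently large $k$ and all $\eta\in[k^{-1/20},1/4]$, there are processes $P_1,P_2$ with samples of size at most $k$, and targets uniform on sets, with the following properties.
\begin{enumerate}
\item[(i)] $h(P_1)\le C\eta/\sqrt{\log k}$, yet every estimator has worst-case expected absolute error at least $c\eta\log(1/\eta)$. Moreover $\E Z_S^2\le Ck^{-1/4}$ for every $S$.
\item[(ii)] $P_2$ satisfies the hypothesis of Corollary~\ref{cor:simple}(i) with $\kappa=c(\log k)/\eta^2$, yet every estimator has worst-case expected absolute error at least $c\eta$.
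\end{enumerate}
\end{theorem}

The last assertion of (i) explains the use of the sub-Gaussian norm. At the level of second moments, missed mass does not control error: it can be polynomially small while every estimator has constant error.

The weights in Theorem~\ref{thm:main} come from a minimax argument. Weights for a prescribed confidence level can be computed, with $n$ in place of $k$ in the bound. Write $\|X\|_q=(\E|X|^q)^{1/q}$.

\begin{theorem}\label{thm:alg}
Let $q\ge2$ be even, let $\beta\in(0,1)$, and let the targets of $P$ be uniform on sets. Given sample access to $P$, Algorithm~\ref{alg:sos} runs in time $\mathrm{poly}(n^q,1/\beta)$ and returns a weighting that can be evaluated within the same time bound. With probability at least $1-\beta$, for all $x\in[-1,1]^n$,
\[
\|\ip{a}{x}-\ip{b}{x}\|_q\ \le\ C\sqrt q\,I_n(P)+\frac Cn\ \le\ C'\Big(\sqrt q\,\sigma^*(P)\log^{3/2}n+\frac1n\Big).
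\]
\end{theorem}

For $\delta\le1/2$, take $q=2\lceil\log(1/\delta)\rceil$. By Markov's inequality, the error then exceeds $e$ times this bound with probability at most $\delta$.

\paragraph{Learning.}
Let $\mathcal F$ be a finite class of hypotheses. Each has a loss in $[0,1]$ on each element, which is revealed when the element is sampled. The \emph{excess loss} of a hypothesis is its mean loss on the target minus the smallest such mean in $\mathcal F$.

\begin{corollary}\label{cor:learn}
Use the weighting of Theorem~\ref{thm:main}, which depends on neither $\mathcal F$ nor the losses. With probability at least $1-\delta$, the minimizer of the weighted sample loss has excess loss at most $C\,I_k(P)\sqrt{\log(2|\mathcal F|/\delta)}$. Conversely, if some learner's excess loss has sub-Gaussian norm at most $\sigma$ on all instances with two hypotheses, then $h(P)\le2\sigma$.
\end{corollary}

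The sub-Gaussian norm is sensitive to rare failures of the process. The next theorem is a version for worst-case \emph{expected} error, the criterion of~\cite{CVV}. Each element now carries $N$ values, and all $N$ target means are to be estimated. Define
\[
\mathrm{Err}_N=\inf_f\sup_{x^1,\dots,x^N\in[-1,1]^n}\E\max_{i\le N}|f_i-\ip{b}{x^i}|,
\qquad
\mathrm{Miss}_N=\max_{S_1,\dots,S_N}\E\max_{i\le N}Z_{S_i}.
\]
For $\kappa$ independent draws, $\mathrm{Err}_N=O(\sqrt{\log(2N)/\kappa})$. Coverage determines which processes have a bound of this form.

\begin{theorem}\label{thm:expected}
Let $\bar\sigma=\sup_N\mathrm{Err}_N/\sqrt{\log 2N}$ and $\bar h=\sup_N\mathrm{Miss}_N/\sqrt{\log 2N}$. Then
\[
\bar h\le\bar\sigma\le C\Lambda(\bar h\sqrt{\log k}).
\]
For each $N$, the upper bound is achieved by a weighting.
\end{theorem}

Since $\bar h\le Ch$, the process $P_1$ of Theorem~\ref{thm:sharp} shows that this bound is also sharp.

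\paragraph{Adaptive and Misspecified Processes.}
An \emph{adaptive procedure} reads between $1$ and $k$ elements, one at a time. It then selects a target from a finite list and outputs an estimate. Each choice may depend on chance and on all values seen so far.

\begin{corollary}\label{cor:adapt}
Suppose an adaptive procedure has sub-Gaussian error at most $\sigma$ for every $x$. Let $P_0$ be the distribution of its sample and target when it is run on $x=0$. Then the non-adaptive process $P_0$ has a weighting with sub-Gaussian error at most $C\Lambda(\sigma\sqrt{\log k})$.
\end{corollary}

Sub-Gaussian guarantees also tolerate a wrong model. Suppose the true process, which may even depend on $x$, gives each pair at most $\Gamma$ times its probability under $P$. Then the weighting for $P$ has error at most $C\,I_k(P)\sqrt{\log(2\Gamma/\delta)}$ with probability $1-\delta$. In particular, given $\Gamma$ candidate processes with small coverage defect, the weighting for their uniform mixture serves all of them.

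\subsection{Related Work}

Chen, Valiant and Valiant~\cite{CVV} compute a semilinear estimator whose worst-case mean squared error is within a factor $\pi/2$ of the best semilinear one. Brown-Cohen~\cite{BC} gives faster algorithms based on online gradient descent. He also shows that every estimator has constant error if a fixed set separates the sample from the target with constant probability. In design-based causal inference, Karwa and Airoldi~\cite{KA} derive minimax lower bounds from the probabilities that sets of outcomes are jointly missing, and match them in several settings. Kandiros, Harshaw and S\"avje~\cite{KHS} bound minimax rates through a conflict graph. Our inequality $h\le\sigma^*$ is the same indistinguishability argument as in~\cite{BC,KA}. The contribution here is the converse, for every process, together with its exact logarithmic cost.

In pseudorandomness, a process that rarely misses a large set is called a \emph{hitter}, and one whose sample mean concentrates is an \emph{averaging sampler}~\cite{Gol}. Hitting is the weaker property, as Example~\ref{ex:junk} shows. Hitting sets nevertheless suffice to derandomize algorithms with two-sided error~\cite{ACRT}, by applying them to larger, auxiliary tests. Corollary~\ref{cor:simple} says that a sufficiently reliable hitter is itself a sampler once its points are weighted, with no further queries. We are not aware of an earlier statement of this kind.

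The closest results in spirit are the Cheeger inequalities for reweighted graphs~\cite{OZ,KLT}. There, vertex expansion implies a spectral gap for some reweighting of the edges, with a loss that is logarithmic in the degree. Our second logarithm resembles the one in the converse to the expander mixing lemma~\cite{BL}. For snowball sampling, the analyses in~\cite{GS,Rohe} use a Markov model of referrals and express the variance of standard estimators through bottlenecks and eigenvalues. Our bounds concern all estimators and arbitrary cascades, but require the process to be known.

Finally, several of our tools are borrowed. Replacing an average by a few random terms is Maurey's method~\cite{Pis}, which is also the basis of the margin analysis of boosting~\cite{SFBL}. Diakonikolas, Hopkins, Pensia and Tiegel~\cite{DHPT} showed that distributions that are sub-Gaussian in the Euclidean sense have sum-of-squares moment certificates. Their result inspired our Proposition~\ref{prop:sos}, which concerns the cube, assumes only coverage, and uses a greedy covering argument in place of generic chaining.

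\subsection{Discussion and Open Directions}

Our characterization concerns guarantees of the kind that independent sampling gives: exponential tails, or logarithmic dependence on the number of quantities estimated. For the mean squared error of a single mean it provides a sufficient condition only. For example, selective prediction~\cite{Dru,QV} has mean squared error $O(1/\log n)$, but it misses a constant share of its target with probability of order $1/\log n$, and Theorem~\ref{thm:main} says nothing useful about it.

Three questions remain. The processes in Theorem~\ref{thm:sharp} have random targets; what is the exact loss when the target is always the whole population? Can $\log n$ be replaced by $\log k$ in Theorem~\ref{thm:alg}? And is quasipolynomial time necessary for failure probability $1/n$?

\section{Weighted Means and Connection to Hitting Sets}\label{sec:tech}

All three upper bounds begin in the same way. The set of weightings is compact and convex. Each loss we use is convex in the weights and in the data, so the worst data are sign vectors. By the minimax theorem it is enough to find a good weighting for each \emph{prior} $\mu$ on sign vectors. Once $\mu$ is fixed, the weights can be optimized separately for each pair $\omega=(A,b)$.

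\subsection{From a Hard Prior to a Missed Set}

If the best weights for $\omega$ perform badly, convex duality yields a vector that is large on the entire sample but smaller on average over the target.

\begin{lemma}\label{lem:dual}
Let $\Phi:\R^n\to\R$ be convex, and let $a^*$ minimize $\Phi(a-b)$ over probability vectors supported on $A$. Then $\Phi$ has a subgradient $m$ at $a^*-b$ such that, with $\tau=\ip{a^*}{m}$, we have $m_j\ge\tau$ for all $j\in A$. Furthermore,
\[
\ip{a^*-b}{m}\le\int_0^\infty p(s)\,ds,
\qquad\text{where}\quad p(s)=b(\{j:m_j\le\tau-s\}).
\]
\end{lemma}

\begin{proof}
The optimality condition gives a subgradient with $\ip{e_j-a^*}{m}\ge0$ for all $j\in A$. Also $\tau-\ip{b}{m}\le\sum_jb_j(\tau-m_j)_+$, and this sum equals the integral.
\end{proof}

When $\Phi$ is a seminorm, the subgradient satisfies $\ip{m}{y}\le\Phi(y)$ for all $y$, with equality at $y=a^*-b$.

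For $s>0$, the set $\{j:m_j\le\tau-s\}$ is missed by $A$ and has share $p(s)$. This does not yet contradict coverage, because the set depends on $\omega$. The next lemma shows that a rough approximation of $m$ is enough.

\begin{lemma}\label{lem:round}
In the setting of Lemma~\ref{lem:dual}, let $s>0$, and let $\hat m$ be a random vector with $\Pr(|\hat m_j-m_j|>s/3)\le1/(8k)$ for each $j$. With probability at least $3/4$, every threshold $\theta\in[\tau-2s/3,\ \tau-s/3)$ gives a set $S=\{j:\hat m_j\le\theta\}$ with $Z_S(\omega)\ge p(s)/2$.
\end{lemma}

\begin{proof}
Call $j$ accurate if $|\hat m_j-m_j|\le s/3$, and let $U=\{j:m_j\le\tau-s\}$. With probability at least $7/8$, all of $A$ is accurate. By Markov's inequality, with probability at least $1-2/(8k)\ge7/8$, the accurate part of $U$ has share at least $p(s)/2$. Accurate elements of $A$ lie outside $S$, and accurate elements of $U$ lie in $S$.
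\end{proof}

It remains to produce $\hat m$ while using little information about $\omega$. For Theorem~\ref{thm:main}, $m$ is a mean under an exponentially tilted prior, so about $(\log k)/s^2$ draws from the tilt approximate it. Draws from the \emph{untilted} prior, which does not depend on $\omega$, succeed with a probability controlled by the relative entropy of the tilt. We obtain a single random set $S$ that is missed noticeably often by every pair on which the best weights fail. Coverage then forces such pairs to be rare. The details are in Appendix~\ref{ap:main}.

\subsection{Computing a Near-Optimal Weighted Mean}

To obtain an algorithm, we replace priors by a tractable relaxation.

\begin{definition}
For even $q$, a \emph{degree-$q$ pseudo-expectation} is a linear functional $\pE$ on the polynomials of degree at most $q$ on $\{-1,1\}^n$, with $\pE1=1$ and $\pE g^2\ge0$ whenever $\deg g\le q/2$. We identify it with its vector of values on the $D\le(n+1)^q$ multilinear monomials of degree at most $q$. Let $\mathcal K$ be the set of these vectors.
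\end{definition}

The set $\mathcal K$ is defined by a semidefinite constraint. It lies in $[-1,1]^D$, because $\pE(g\pm g')^2\ge0$ for monomials $g,g'$ of degree at most $q/2$. For $q=2$ it amounts to the relaxation used in~\cite{CVV}. One cannot draw from a pseudo-expectation, so the argument sketched above does not apply. A different approximation of $m$ shows that coverage still suffices.

\begin{proposition}\label{prop:sos}
For $\pE\in\mathcal K$, let $\rho(\omega)=\min_a(\pE\ip{a-b}{x}^q)^{1/q}$, where $a$ ranges over probability vectors supported on $A$. Then $\|\rho\|_q\le C\sqrt q\,I_n(P)+4/n$.
\end{proposition}

Let $a(\pE,\omega)$ be a minimizer in Proposition~\ref{prop:sos}, selected by a fixed deterministic rule. Let $g(\pE,\omega)\in\R^D$ be the vector of multilinear coefficients of $x\mapsto\ip{a(\pE,\omega)-b}{x}^q$.

\begin{algorithm}[H]
\caption{Learning a weighting from samples of the process}\label{alg:sos}
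{\bf Input:} an even integer $q$, a failure probability $\beta$, and sample access to $P$.
\begin{enumerate}
\item Set $T=\lceil9\cdot4^qDn^{2q}/\beta^2\rceil$ and $\zeta=2^{-q}\sqrt{D/T}$. Let $\pE_1$ be expectation under the uniform distribution on $\{-1,1\}^n$.
\item For $r=1,\dots,T$, draw $\omega_r\sim P$, and let $\pE_{r+1}$ be the Euclidean projection of $\pE_r+\zeta\,g(\pE_r,\omega_r)$ onto $\mathcal K$.
\item {\bf Output} the weighting $\bar a(\omega)=\frac1T\sum_{r=1}^Ta(\pE_r,\omega)$, represented by $\pE_1,\dots,\pE_T$.
\end{enumerate}
\end{algorithm}

Proposition~\ref{prop:sos} and Theorem~\ref{thm:alg} are proved in Appendix~\ref{ap:alg}.

\section*{Broader Impact}
The results suggest a simple priority for the design of a study: make sure that every sizable group is very likely to be reached at all, since known imbalances can be corrected afterward. The correction requires a model of the collection process, and it cannot compensate for groups that the real process excludes.

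\begin{thebibliography}{99}\small
\bibitem{ACRT} A.~Andreev, A.~Clementi, J.~Rolim, and L.~Trevisan. Weak random sources, hitting sets, and BPP simulations. \emph{SIAM J. Comput.}, 1999.
\bibitem{BL} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 2006.
\bibitem{BC} J.~Brown-Cohen. Faster algorithms and constant lower bounds for the worst-case expected error. \emph{NeurIPS}, 2021.
\bibitem{CVV} J.~Y.~Chen, G.~Valiant, and P.~Valiant. Worst-case analysis for randomly collected data. \emph{NeurIPS}, 2020. arXiv:1911.03605.
\bibitem{DHPT} I.~Diakonikolas, S.~B.~Hopkins, A.~Pensia, and S.~Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. arXiv:2410.21194, 2024.
\bibitem{Dru} A.~Drucker. High-confidence predictions under adversarial uncertainty. \emph{ACM Trans. Comput. Theory}, 2013.
\bibitem{GS} S.~Goel and M.~Salganik. Respondent-driven sampling as Markov chain Monte Carlo. \emph{Statistics in Medicine}, 2009.
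\bibitem{Gol} O.~Goldreich. A sample of samplers: a computational perspective on sampling. In \emph{Studies in Complexity and Cryptography}, 2011.
\bibitem{KHS} V.~Kandiros, C.~Harshaw, and F.~S\"avje. A design-based minimax theory for network experiments. arXiv:2608.04909, 2026.
\bibitem{KA} V.~Karwa and E.~Airoldi. Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560, 2026.
\bibitem{KKT} D.~Kempe, J.~Kleinberg, and \'E.~Tardos. Maximizing the spread of influence through a social network. \emph{KDD}, 2003.
\bibitem{KLT} T.~C.~Kwok, L.~C.~Lau, and K.~C.~Tung. Cheeger's inequalities for vertex expansion and reweighted eigenvalues. \emph{SIAM J. Comput.}, 2025.
\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{OZ} S.~Olesker-Taylor and L.~Zanetti. Geometric bounds on the fastest mixing Markov chain. \emph{ITCS}, 2022.
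\bibitem{Pis} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1981.
\bibitem{QV} M.~Qiao and G.~Valiant. A theory of selective prediction. \emph{COLT}, 2019.
\bibitem{Rohe} K.~Rohe. A critical threshold for design effects in network sampling. \emph{Ann. Statist.}, 2019.
\bibitem{SFBL} R.~Schapire, Y.~Freund, P.~Bartlett, and W.~S.~Lee. Boosting the margin. \emph{Ann. Statist.}, 1998.
\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Zin} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{ap:main}

We first prove the upper bound $C\,I_k(P)$, and then compare $I_k$, $h$ and $\sigma^*$. Throughout the appendices we use the elementary facts
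\begin{equation}\label{eq:Lambda}
\int_0^2\min\{1,u/s\}\,ds\le C\Lambda(u),
\qquad
\Lambda(vu)\le v\Lambda(u)\quad\text{for }v\ge1.
\end{equation}

\paragraph{Coverage as an exponential moment.}
Let $G(p)=\max_SP(Z_S\ge p)$ and $\varphi(p)=-\frac12\log G(p)$. The function $\varphi$ is nonnegative and nondecreasing. For a fixed $S$, let $G_S(p)=P(Z_S\ge p)\le G(p)$. Then $P(G_S(Z_S)\le u)\le u$ for all $u\in[0,1]$. Hence
\begin{equation}\label{eq:phi}
\E_P\,e^{\varphi(Z_S)}\le\int_0^1u^{-1/2}\,du=2\quad\text{for every }S.
\end{equation}
By the definition of $z$, the inequality $\varphi(p)\le L$ implies $p\le z(2L)$.

\paragraph{Reduction to a prior.}
Fix $t>C_2I_k(P)$, where the constant $C_2$ is chosen below. We will find a weighting with
\begin{equation}\label{eq:goal}
\E_P\exp\big(\ip{a-b}{x}^2/(2t^2)\big)\le5\quad\text{for all }x\in[-1,1]^n.
\end{equation}
Since $5^{1/3}<2$, Jensen's inequality then bounds the sub-Gaussian error by $\sqrt6\,t$. Letting $t$ decrease to $C_2I_k(P)$, and using compactness of the set of weightings, gives the claim.

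Let $\mu$ be a distribution on $\{-1,1\}^n$. Let $\nu_0$ be the law of a pair $(\gamma,x)$, where $\gamma$ is a standard Gaussian and $x\sim\mu$ is independent of it. Define
\[
F(y)=\E_\mu\,e^{\ip{y}{x}^2/(2t^2)}=\E_{\nu_0}e^{\gamma\ip{y}{x}/t},
\qquad
V(\omega)=\min_a\log F(a-b)\ge0,
\]
where $a$ ranges over probability vectors supported on $A$. By the minimax theorem, Equation~\ref{eq:goal} follows if we show $\E_Pe^{V}\le5$ for every $\mu$.

\paragraph{A random subpopulation.}
Let $R$ be the least odd integer with $2^R\ge8k$, so that $R\le C\log k$. Generate a set $\mathbf S$ as follows, independently of $\omega$.
\begin{enumerate}
\item Draw an integer $T\ge1$ with probability $2^{-T}$, and an independent standard Cauchy variable $\theta$.
\item Draw $RT$ independent pairs $(\gamma,x)$ from $\nu_0$, and split them into $R$ groups of size $T$. For each $j$, let $\hat m_j$ be the median of the $R$ group averages of $\gamma x_j$.
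\item Set $\mathbf S=\{j:\hat m_j\le\theta\}$.
\end{enumerate}
Put $Q(\omega)=\log\E_{\mathbf S}\,e^{\varphi(Z_{\mathbf S}(\omega))}$. Equation~\ref{eq:phi} gives $\E_Pe^Q\le2$. The next lemma therefore yields $\E_Pe^V\le e+2<5$, as required.

\begin{lemma}\label{lem:key}
If $C_2$ is a sufficiently large universal constant, then $V(\omega)\le\max\{1,Q(\omega)\}$ for every $\omega$ in the support of $P$.
\end{lemma}

\begin{proof}
Fix $\omega=(A,b)$, and suppose that $V>\max\{1,Q\}$. Let $a^*$ attain the minimum defining $V$, and put $X=\ip{a^*-b}{x}$. Let $\nu$ be the probability measure with density $e^{\gamma X/t-V}$ with respect to $\nu_0$. Under $\nu$, and given $x$, the variable $\gamma$ is Gaussian with mean $X/t$ and variance $1$. Writing $W=\E_\nu X^2/t^2$, we obtain
\[
\E_\nu[\gamma X]=tW,\qquad
\E_\nu\gamma^2=1+W,\qquad
\mathrm{KL}(\nu\,\|\,\nu_0)=W-V.
\]
The relative entropy is nonnegative and $V\ge0$. Thus $\mathrm{KL}(\nu\|\nu_0)\le W$ and $W\ge V>\max\{1,Q\}$. Set $\lambda=\sqrt{1+W}$, so that $1\le\lambda\le\sqrt{2W}$.

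The convex function $t\log F$ has gradient $m=\E_\nu[\gamma x]$ at $a^*-b$. Apply Lemma~\ref{lem:dual} to it. Since $|m_j|\le\lambda$ for all $j$, we have $|\tau|\le\lambda$, and $p(s)=0$ for $s>2\lambda$. Therefore
\begin{equation}\label{eq:layer}
tW=\ip{a^*-b}{m}\le\lambda\int_0^2p(u\lambda)\,du .
\end{equation}

Fix $u\in(0,2]$. We bound from below the probability that $Z_{\mathbf S}(\omega)\ge p(u\lambda)/2$. Condition on $T=\lceil144/u^2\rceil$, which is at most $148/u^2$.

Suppose first that the $RT$ pairs are drawn from $\nu$. Each $\gamma x_j$ has mean $m_j$ and variance at most $\lambda^2$. By Chebyshev's inequality, a group average is off by more than $u\lambda/3$ with probability at most $9/(Tu^2)\le1/16$. The median is off by this much with probability at most $2^R16^{-R/2}=2^{-R}\le1/(8k)$. So the event $\mathcal E$ described in Lemma~\ref{lem:round}, with $s=u\lambda$, has probability at least $3/4$.

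Now draw the pairs from $\nu_0$, and let $\pi$ be the probability of $\mathcal E$. The data processing inequality gives
\[
RTW\ge\mathrm{KL}(\nu^{\otimes RT}\,\|\,\nu_0^{\otimes RT})\ge\tfrac12\log(1/\pi)-\log2,
\qquad\text{so}\qquad\pi\ge\tfrac14e^{-2RTW}.
\]
The interval of thresholds in Lemma~\ref{lem:round} has length $u\lambda/3$ and lies in $[-7\lambda/3,\lambda]$. There the Cauchy density is at least $1/(21\lambda^2)$. Multiplying the probabilities for $T$, $\theta$ and $\mathcal E$,
\[
\Pr_{\mathbf S}\big(Z_{\mathbf S}(\omega)\ge p(u\lambda)/2\big)
\ \ge\ 2^{-T}\cdot\frac{u}{63\lambda}\cdot\frac14e^{-2RTW}
\ \ge\ \exp\Big(-\frac{C_0W\log k}{u^2}\Big).
\]
The last step uses $W\ge1$, $u\le2$ and $\lambda\le\sqrt{2W}$.

Since $\varphi$ is nondecreasing, it follows that
\[
\varphi\big(p(u\lambda)/2\big)\le Q+\frac{C_0W\log k}{u^2}.
\]
As $Q<W\le6W(\log k)/u^2$, we conclude that $p(u\lambda)\le2z(C_1W\log k/u^2)$ for a universal constant $C_1\ge4$. Insert this in Equation~\ref{eq:layer}, and substitute $u=s\sqrt{C_1W}$. The new variable $s$ ranges over a subset of $(0,1]$, so
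\[
tW\le2\lambda\sqrt{C_1W}\,I_k(P)\le2\sqrt{2C_1}\,W\,I_k(P).
\]
This contradicts $t>C_2I_k(P)$ when $C_2=2\sqrt{2C_1}$.
\end{proof}

\paragraph{Comparison with the coverage defect.}
Write $h=h(P)$. If $h=0$ then $z\equiv0$. Otherwise Markov's inequality gives $G(p)\le2e^{-p^2/h^2}$, so $z(L)\le h\sqrt{2L}$ for $L\ge\log2$. By Equation~\ref{eq:Lambda},
\[
I_k(P)\le\int_0^1\min\big\{1,\ h\sqrt{2\log k}/s\big\}\,ds\le C\Lambda(h\sqrt{\log k}).
\]

For the lower bound, fix an estimator and a set $S$. Run the estimator on $\one_S$ and on $-\one_S$ with the same pair $(A,b)$ and the same internal randomness. Call the two errors $e_+$ and $e_-$. If $A\cap S=\emptyset$, the two estimates agree, while the two target means differ by $2b(S)$. Thus in all cases
\begin{equation}\label{eq:twopoint}
Z_S\le\tfrac12(|e_+|+|e_-|).
\end{equation}
Taking sub-Gaussian norms gives $h\le\sigma^*$, which completes the proof. \qed

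\section{Proof of Theorem~\ref{thm:sharp}: Both Logarithms Are Necessary}\label{ap:sharp}

For $w\in\{-1,1\}^D$ and $s\in[0,1]$, let $\mathcal N_s(w)$ be the distribution on $\{-1,1\}^D$ with independent coordinates and mean $sw$. We use the hypercontractive inequality of Bonami~\cite{OD} in the following form. If $U\subseteq\{-1,1\}^D$ has density $\alpha$, the point $w$ is uniform, and $q\ge1$, then
\begin{equation}\label{eq:bonami}
\|\mathcal N_s(w)(U)\|_q\le\alpha^{1/(1+(q-1)s^2)}.
\end{equation}
We also use two standard facts~\cite{Ver}. The norm $\sg{X}$ is within constant factors of $\sup_{q\ge1}\|X\|_q/\sqrt q$. If $\|X\|_q\le Kq$ for all $q\ge1$, then $\Pr(|X|\ge p)\le2e^{-cp/K}$.

\paragraph{The construction.}
Let $\ell=\lfloor\sqrt k\rfloor$ and $D=2^{\ell+1}$. The population is $\{-1,1\}^D\times[\ell]$. The parameters are a probability vector $(\pi_0,\dots,\pi_J)$ and numbers $s_0=0$ and $s_1,\dots,s_J\in(0,1]$. Put $\Delta=\sum_i\pi_is_i$.

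Draw $w,u_1,\dots,u_\ell$ independently and uniformly from $\{-1,1\}^D$. Given these, draw $v_1,\dots,v_\ell$ independently from the mixture $b_w=\sum_i\pi_i\mathcal N_{s_i}(w)$. The sample and the target set are
\[
A=\{u_1,\dots,u_\ell\}\times[\ell],\qquad B=\{(v_1,1),\dots,(v_\ell,\ell)\}.
\]
Note that $|A|\le k$.

\paragraph{Every estimator fails.}
Choose a coordinate $\iota\in[D]$ uniformly at random, and give element $(u,r)$ the value $u(\iota)$. The target mean is $\frac1\ell\sum_rv_r(\iota)$. Its expected distance from $\Delta w(\iota)$ is at most $\ell^{-1/2}$.

Reveal $w$ and all the $u_r$ and $v_r$ to the estimator. The sampled values tell it only the pattern $(u_1(\iota),\dots,u_\ell(\iota))$. Given its observations, $\iota$ is therefore uniform on the set $\mathcal C$ of coordinates with that pattern. Let $\bar w$ be the average of $w$ over $\mathcal C$. The vector $w$ is independent of $\mathcal C$, and there are at most $2^\ell$ patterns, so
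\[
\E\bar w^2=\E\frac1{|\mathcal C|}\le\frac{2^\ell}D=\frac12.
\]
For any integrable estimate $f$ we have $\E[f\cdot(w(\iota)-\bar w)]=0$. Hence
\[
2\,\E|\Delta w(\iota)-f|\ge\E\big[(\Delta w(\iota)-f)(w(\iota)-\bar w)\big]=\Delta(1-\E\bar w^2)\ge\Delta/2.
\]
The worst-case expected absolute error is thus at least $\Delta/4-\ell^{-1/2}$. In both cases below $\Delta\ge\eta\ge k^{-1/20}$, so this is at least $\Delta/8$ for large $k$.

\paragraph{Every subpopulation is covered.}
Let $S$ be a subpopulation. Let $U$ be its projection to $\{-1,1\}^D$, and let $\alpha$ be the density of $U$. Fix $q\ge1$.

If $\alpha>\ell^{-1/2}$, then $S$ is missed with probability at most $e^{-\sqrt\ell}$. In this case $\|Z_S\|_q\le e^{-\sqrt\ell/q}\le\sqrt q\,\ell^{-1/4}$.

Suppose instead that $\alpha\le\ell^{-1/2}$. The variable $Z_S$ is at most the fraction of the $v_r$ that lie in $U$. By Hoeffding's inequality, this fraction differs from $b_w(U)$ by at most $C\sqrt{q/\ell}$ in $L_q$. The right side of Equation~\ref{eq:bonami} is at most $\ell^{-1/4}$ if $qs^2\le1$ or $q\le2$. If $qs^2>1$, it is at most $\exp(-\log\ell/(4qs^2))$.

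In both cases, therefore, $\|Z_S\|_2\le C\ell^{-1/4}\le C'k^{-1/8}$, and for all $q\ge1$,
\begin{equation}\label{eq:moments}
\|Z_S\|_q\le C\sqrt q\,\ell^{-1/4}+\sum_{i=1}^J\pi_i\exp\Big(-\frac{\log\ell}{4qs_i^2}\Big).
\end{equation}

\paragraph{Choice of parameters.}
For (i), take $J=\lfloor\log_2(1/\eta)\rfloor-1\ge1$. For $1\le i\le J$, take $s_i=2^{-i}$ and $\pi_i=\eta2^i$. These weights sum to less than $1$, and $\pi_0$ is the remainder. Then $\Delta=J\eta\ge c\eta\log(1/\eta)$. With $y_i=2^i\sqrt{(\log\ell)/q}$, the sum in Equation~\ref{eq:moments} equals
\[
\eta\sqrt{\frac q{\log\ell}}\ \sum_{i=1}^Jy_ie^{-y_i^2/4}\le C\eta\sqrt{\frac q{\log\ell}},
\]
because the $y_i$ form a geometric sequence of ratio $2$. Also $\ell^{-1/4}\le C\eta/\sqrt{\log k}$. Hence $h(P_1)\le C\eta/\sqrt{\log k}$.

For (ii), take $J=1$, $\pi_1=1$ and $s_1=\eta$, so that $\Delta=\eta$. Use $e^{-y}\le1/y$ and $\ell^{-1/4}\le C\eta^2/\log k$ in Equation~\ref{eq:moments}. This gives $\|Z_S\|_q\le Cq\eta^2/\log k$ for all $q\ge1$, and hence the required exponential tail. \qed

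\section{Proof of Theorem~\ref{thm:alg}: Learning the Weights from Samples}\label{ap:alg}

Fix $\pE\in\mathcal K$, and put $\Phi(y)=(\pE\ip{y}{x}^q)^{1/q}$. In proving Proposition~\ref{prop:sos} we may assume that $\Phi(y)>0$ for $y\ne0$. Indeed, we can mix $\pE$ with a small multiple of the uniform distribution and let that multiple tend to zero. We first establish two properties of $\Phi$.

\begin{lemma}\label{lem:smooth}
$\Phi$ is a norm with $\Phi(e_j)=1$. The function $\Psi=\Phi^2/2$ is continuously differentiable, and
\[
\Psi(y+ue_j)\le\Psi(y)+u\,\partial_j\Psi(y)+qu^2/2\qquad\text{for all }y,\ u,\ j.
\]
\end{lemma}

\begin{proof}
For $0\le i\le q$, the binary form $\frac{q-i}q\alpha^q+\frac iq\beta^q-\alpha^{q-i}\beta^i$ is nonnegative by the AM--GM inequality. Like every nonnegative binary form, it is a sum of squares of forms of half its degree. Substitute $\alpha=\ip{y}{x}/\Phi(y)$ and $\beta=\ip{y'}{x}/\Phi(y')$, and apply $\pE$. This gives
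\begin{equation}\label{eq:holder}
\pE\,\ip{y}{x}^{q-i}\ip{y'}{x}^i\le\Phi(y)^{q-i}\Phi(y')^i.
\end{equation}
The triangle inequality follows by the binomial theorem. Also $\Phi(e_j)=1$, since $x_j^2=1$.

The function $\Psi$ is smooth away from the origin and homogeneous of degree two, so it is continuously differentiable. At $y\ne0$, the chain rule and the inequality $2/q\le1$ give
\[
\partial_j^2\Psi(y)\le(q-1)\,\Phi(y)^{2-q}\,\pE\big[\ip{y}{x}^{q-2}x_j^2\big]\le q-1,
\]
where the last step is Equation~\ref{eq:holder}. Integrating twice proves the claim.
\end{proof}

\begin{lemma}\label{lem:net}
For $\eps>0$, there is a set of at most $(2n+1)^{q/\eps^2}$ vectors with the following property. Every $m$ satisfying $\ip{m}{y}\le\Phi(y)$ for all $y$ is within $\eps$, in every coordinate, of some vector in the set.
\end{lemma}

\begin{proof}
The function $\Psi(y)-\ip{m}{y}$ vanishes at $0$ and is at least $\Phi(y)^2/2-\Phi(y)\ge-1/2$ everywhere. Start at $y=0$. As long as some $j$ has $|\partial_j\Psi(y)-m_j|>\eps$, add $\pm(\eps/q)e_j$ to $y$, choosing the sign of descent. By Lemma~\ref{lem:smooth}, each step decreases the function by at least $\eps^2/(2q)$. The procedure therefore stops within $q/\eps^2$ steps, at a point where $\|\nabla\Psi(y)-m\|_\infty\le\eps$. Take the set of gradients of $\Psi$ at all points reachable from $0$ in at most $q/\eps^2$ steps of the form $\pm(\eps/q)e_j$.
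\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sos}]
For each $\omega$, apply Lemma~\ref{lem:dual} to $\Phi$. The resulting $m$ satisfies the hypothesis of Lemma~\ref{lem:net}, so $|m_j|\le\Phi(e_j)=1$. Hence $\rho(\omega)\le\int_0^2p_\omega(s)\,ds$, where the subscript records the dependence on $\omega$.

Fix $s\in(0,2]$. Let $\mathcal S$ consist of all sets $\{j:\hat m_j\le\theta\}$, where $\theta\in\R$ and $\hat m$ is a vector from Lemma~\ref{lem:net} with $\eps=s/3$. This family does not depend on $\omega$, and
\[
|\mathcal S|\le(n+1)(2n+1)^{9q/s^2}.
\]
Lemma~\ref{lem:round}, applied with a deterministic $\hat m$, gives $p_\omega(s)\le2\max_{S\in\mathcal S}Z_S(\omega)$.

Let $L=C_3q(\log n)/s^2$, where $C_3\ge4$ is a universal constant large enough that $|\mathcal S|e^{-L}\le n^{-q}$. By the definition of $z$, we have $P(Z_S>z(L))\le e^{-L}$ for each $S$. A union bound gives $\|p_\omega(s)\|_q\le2z(L)+2/n$. By Minkowski's inequality and a change of variable,
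\[
\|\rho\|_q\le2\int_0^2z\Big(\frac{C_3q\log n}{s^2}\Big)ds+\frac4n\le2\sqrt{C_3q}\;I_n(P)+\frac4n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $K$ be the bound in Proposition~\ref{prop:sos}. Write $g_r=g(\pE_r,\omega_r)$, and let $\bar g_r=\E_{\omega\sim P}\,g(\pE_r,\omega)$ be its conditional mean given the earlier rounds. Since $\|a-b\|_1\le2$, we have $\|g_r\|_2\le\|g_r\|_1\le2^q$. Proposition~\ref{prop:sos} says that $\ip{\bar g_r}{\pE_r}\le K^q$.

For $x\in\{-1,1\}^n$, let $\chi_x\in\mathcal K$ be the vector of monomials evaluated at $x$. By convexity,
\[
\E_P\ip{\bar a-b}{x}^q\le\frac1T\sum_r\ip{\bar g_r}{\chi_x}.
\]
We split the sum as
\[
\sum_r\ip{\bar g_r}{\chi_x}=\sum_r\ip{\bar g_r}{\pE_r}+\sum_r\ip{g_r}{\chi_x-\pE_r}+\sum_r\ip{\bar g_r-g_r}{\chi_x-\pE_r}.
\]
The first term is at most $TK^q$. The regret bound for projected gradient ascent~\cite{Zin} bounds the second by
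\[
\frac{\|\chi_x-\pE_1\|_2^2}{2\zeta}+\frac\zeta2\sum_r\|g_r\|_2^2\le2^q\sqrt{DT}.
\]
For every $x$, the third is at most
\[
Y=\sqrt D\,\Big\|\sum_r(\bar g_r-g_r)\Big\|_2+\Big|\sum_r\ip{\bar g_r-g_r}{\pE_r}\Big|.
\]
Both sums in $Y$ are martingales whose increments have second moment at most $4^q$. Hence $\E Y\le2^{q+1}\sqrt{DT}$. By Markov's inequality, with probability at least $1-\beta$,
\[
\max_{x\in\{-1,1\}^n}\E_P\ip{\bar a-b}{x}^q\le K^q+\frac{3\cdot2^q}\beta\sqrt{\frac DT}\le K^q+n^{-q}.
\]
Convexity extends this to $[-1,1]^n$, and taking $q$th roots gives the first bound in the theorem. For the second, Theorem~\ref{thm:main} with $k=n$ gives $I_n(P)\le C\Lambda(\sigma^*\sqrt{\log n})$. Moreover $\Lambda(u)\le C(u+n^{-2})\log n$, as one sees by treating $u\ge n^{-2}$ and $u<n^{-2}$ separately.

The projections and the minimizations defining $a(\pE,\omega)$ are convex programs of size $n^{O(q)}$ over bounded sets. Solving them to accuracy $1/\mathrm{poly}(n^q,1/\beta)$ takes polynomial time and adds at most $n^{-q}$ to the last display.
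\end{proof}

\section{Proof of Theorem~\ref{thm:expected}: Expected Error for Many Means}\label{ap:expected}

For the lower bound, fix $S_1,\dots,S_N$, and set $x^i=\xi_i\one_{S_i}$ with independent uniform signs $\xi_i$. Given $\omega$, let $i$ maximize $Z_{S_i}(\omega)$. If this maximum is positive, then $\xi_i$ is independent of all observations, so the conditional expected error in the $i$th mean is at least $Z_{S_i}(\omega)$. Hence $\mathrm{Err}_N\ge\mathrm{Miss}_N$.

For the upper bound, the minimax theorem lets us fix a prior $\mu$ on tuples $X=(x^1,\dots,x^N)$ of sign vectors. Let
\[
\Phi(y)=\E_\mu\max_i|\ip{y}{x^i}|,\qquad\rho(\omega)=\min_a\Phi(a-b).
\]
We must bound $\E_P\rho$. Apply Lemma~\ref{lem:dual} to the seminorm $\Phi$. By the rules for subgradients of finite sums and maxima, $m=\E v$, where $v$ is obtained by drawing $X\sim\mu$ and selecting one of $\pm x^1,\dots,\pm x^N$. The selection rule may be randomized and may depend on $\omega$. In particular $|m_j|\le1$, and $\rho(\omega)\le\int_0^2p_\omega(s)\,ds$.

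Fix $s\in(0,2]$, let $T=\lceil18\log(16k)/s^2\rceil$, and draw $X_1,\dots,X_T$ independently from $\mu$. There are at most $(2N)^T$ ways to select a signed vector from each tuple and average the selections. Each average has at most $T+1$ distinct entries. Let $\mathcal S$ be the family of all sets $\{j:\hat m_j\le\theta\}$, where $\hat m$ is such an average and $\theta\in\R$. This random family does not depend on $\omega$, and
\[
|\mathcal S|\le(T+2)(2N)^T\le(2N)^{3T}.
\]

For a given $\omega$, applying its selection rule to each $X_r$ produces one of these averages. By Hoeffding's inequality, it satisfies
\[
\Pr(|\hat m_j-m_j|>s/3)\le2e^{-Ts^2/18}\le1/(8k)\quad\text{for each }j.
\]
Lemma~\ref{lem:round} gives $\E_{X_1,\dots,X_T}\max_{S\in\mathcal S}Z_S(\omega)\ge\frac38p_\omega(s)$. Now average over $\omega$, and use the definition of $\bar h$ for each realization of $\mathcal S$:
\[
\E_P\,p_\omega(s)\le\frac83\,\bar h\sqrt{\log\big(2(2N)^{3T}\big)}\le\frac{C\bar h\sqrt{\log k\,\log2N}}s.
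\]
Since also $p_\omega(s)\le1$, Equation~\ref{eq:Lambda} yields $\E_P\rho\le C\sqrt{\log2N}\;\Lambda(\bar h\sqrt{\log k})$. \qed

\section{Proofs of the Corollaries}\label{ap:cor}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
In (i), $z(L)\le2L/\kappa$ for $L\ge\log2$. Therefore
\[
I_k(P)\le\int_0^1\min\Big\{1,\frac{2\log k}{\kappa s^2}\Big\}ds\le2\sqrt{\frac{2\log k}\kappa}.
\]
In (ii), $z((\log k)/s^2)\le\eps$ whenever $s>\eps$, so $I_k(P)\le2\eps$. Theorem~\ref{thm:main} finishes both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
Apply Theorem~\ref{thm:main} to the loss vector of each hypothesis, and take a union bound. With probability at least $1-\delta$, every weighted sample loss is within $C\,I_k(P)\sqrt{\log(2|\mathcal F|/\delta)}$ of its target mean. The excess loss of the minimizer is at most twice this.

For the converse, give two hypotheses the losses $(1+x_j)/2$ and $(1-x_j)/2$, where $x=\pm\one_S$. The worse hypothesis has excess loss $b(S)$, and the sign of $x$ determines which one it is. If $A\cap S=\emptyset$, the learner makes the same choice for both signs. So $Z_S$ is at most the sum of the two excess losses, and $\sg{Z_S}\le2\sigma$.
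\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
Fix $S$, and run the procedure on $0$, $\one_S$ and $-\one_S$ with the same randomness. If the run on $0$ never reads an element of $S$, then by induction on the steps the three runs coincide. Thus Equation~\ref{eq:twopoint} holds, with $Z_S$ computed from the run on $0$. Hence $h(P_0)\le\sigma$, and Theorem~\ref{thm:main} applies to $P_0$.
\end{proof}

\end{document}
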